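\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Isometric deformations of mixed type surfaces]
{A short proof of the isometric deformation theorem
for mixed type surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\renewcommand{\L}{\boldsymbol{L}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}

\begin{document}

\begin{abstract}
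Honda proved that, near a generic lightlike point, a real analytic
mixed type surface in Lorentz-Minkowski 3-space can be isometrically
deformed so that a distinguished curve lies on a prescribed spacelike
curve, in exactly four or exactly two ways.
We give a short proof. It applies the Cauchy--Kowalevski theorem
directly to the position vector, and obtains the number of surfaces by
counting lightlike lines in a Lorentzian plane.
The same argument gives isometric realizations and deformations at
every non-degenerate lightlike point, generic or not.
\end{abstract}
\maketitle

\section{Introduction}

Let $\L^3$ be the Lorentz-Minkowski $3$-space, that is, $\R^3$ with the
inner product $\inner{\vect{x}}{\vect{y}}=x_1y_1+x_2y_2-x_3y_3$.
A point of a surface in $\L^3$ is called spacelike, timelike or
lightlike according to the causal character of its tangent plane.
A connected embedded surface with points of all three sorts is a
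\emph{mixed type surface}.

At a lightlike point the induced metric degenerates and there is no
unit normal vector, so the usual surface theory is not available.
Honda, Saji and Teramoto \cite{HST} attached invariants to such points,
among them the \emph{lightlike singular curvature} $\kappa_L$ and the
\emph{lightlike normal curvature} $\kappa_N$.
Honda \cite{Honda} then determined the real analytic surfaces which
have a given generic metric and contain a given spacelike curve, and
deduced that $\kappa_N$ is extrinsic.
His proof replaces the unit normal by a lightlike transversal field,
the L-Gauss map. It establishes Gauss--Codazzi equations and a
fundamental theorem of surface theory for this field, and solves those
equations. The prescribed curve is then recovered from its invariants,
with separate computations for three classes of spacelike curves and
two kinds of lightlike points.

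In this paper, we prove Honda's theorem without moving frames, second
fundamental forms or the theory of curves. The only results used are
the implicit function theorem and the Cauchy--Kowalevski theorem.

\subsection{Statement of results}

Let $f:\Sigma\to\L^3$ be a mixed type surface. In local coordinates,
write its first fundamental form as $ds^2=E\,du^2+2F\,du\,dv+G\,dv^2$,
and put $\lambda:=EG-F^2$.
The lightlike points form the zero set $LD$ of $\lambda$.
At $p\in LD$ the form $ds^2$ is positive semidefinite of rank one, and
the non-zero vectors in its kernel are called \emph{null vectors}.
A regular curve $c$ with $c(0)=p$ is \emph{non-null at $p$} if $c'(0)$
is not a null vector.
The point $p$ is \emph{non-degenerate} if $d\lambda(p)\ne0$. In that
case $LD$ is, near $p$, the image of a regular curve, the
\emph{characteristic curve}. We say that $p$ is of the
\emph{first kind} if this curve is non-null at $p$, and of the
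\emph{second kind} otherwise.

\begin{definition}[\cite{Honda}]
A non-degenerate lightlike point $p$ is \emph{generic} if either
\begin{itemize}
\item[(I)] it is of the first kind and $\kappa_L(p)\neq0$
(see \eqref{eq:invariants}), or
\item[(II)] it is of the second kind, and some curve which is non-null
at $p$ has unbounded geodesic curvature at $p$.
\end{itemize}
A surface is \emph{generic} if each of its lightlike points is.
\end{definition}

Let $\gamma:I\to\L^3$ be a real analytic spacelike curve, parametrized
by arclength on an open interval $I\ni0$. It has
\emph{non-zero curvature} if $\gamma''$ never vanishes.
All curves are considered as germs at $0$. Thus $I$ is so short that
$\gamma$ is an embedding, and $\gamma$ is \emph{non-Frenet} if
$\gamma''(0)$ is lightlike and \emph{Frenet} otherwise
(cf.\ Remark \ref{rem:conventions}).
The main theorem of \cite{Honda} is the following.

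\begin{introtheorem}\label{thm:main}
Let $p$ be a lightlike point of a real analytic generic mixed type
surface $f:\Sigma\to\L^3$ with first fundamental form $ds^2$.
Let $c$ be a real analytic regular curve with $c(0)=p$ which is
\begin{itemize}
\item the characteristic curve, when $p$ is of the first kind;
\item non-null at $p$ with unbounded geodesic curvature there,
when $p$ is of the second kind.
\end{itemize}
Let $\Gamma$ be the image of a real analytic spacelike curve $\gamma$
with non-zero curvature and $\gamma(0)=\vect{0}$.
Put $m=4$ if $\gamma$ is Frenet, and $m=2$ if it is non-Frenet.
Then on some neighborhood $U$ of $p$ there are $m$ distinct real
analytic mixed type surfaces $f_1,\dots,f_m:U\to\L^3$ such that
\begin{itemize}
\item[$(1)$] $f_i$ has first fundamental form $ds^2$, and
\item[$(2)$] $f_i(p)=\vect{0}$, and $f_i\circ c$ takes its values in
$\Gamma$.
\end{itemize}
Every real analytic map $\tilde f:U\to\L^3$ satisfying $(1)$ and $(2)$
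coincides with some $f_i$ on a neighborhood $O$ of $p$.
In particular, $\tilde f(O)\subset f_i(U)$.
\end{introtheorem}

The differential equations in our proof are classical. They are the
second order system behind the Janet--Cartan theorem
\cite{Janet,Cartan}, in the form found in \cite{Jacobowitz,HanHong}.
For Riemannian surfaces, the problem of prescribing the image of a
curve is already treated in \cite{Darboux}.
Enciso and Kamran \cite{EK} used the same system for positive
semidefinite metrics with an isolated degenerate point. Their Cauchy
data in Euclidean space are characteristic at that point, and they
obtain ramified solutions.
What we add is that in $\L^3$ no such difficulty occurs: Honda's
conditions on $c$ say exactly that the Cauchy problem is
\emph{non-characteristic} at $p$. Moreover, its solutions correspond
to the lightlike lines in the normal plane of $\gamma$ at $0$ which do
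not contain $\gamma''(0)$. This accounts for the numbers four and two.

The argument also gives the following two corollaries. By a
\emph{metric} we mean a symmetric $(0,2)$-tensor, possibly degenerate.

\begin{introcorollary}\label{cor:deformation}
Let $g$ be a real analytic metric on a $2$-manifold, positive
semidefinite at a point $p$ where $\lambda(p)=0$ and
$d\lambda(p)\neq0$.
Near $p$, it is the first fundamental form of a real analytic mixed
type surface. Every such surface $f$ belongs, near $p$, to a real
analytic family $f^s$ $(f^0=f)$ of such surfaces, no two of which
differ by an isometry of $\L^3$.
\end{introcorollary}

In \cite{Honda}, realizations and deformations are obtained for generic
points. The next statement is also due to Honda.

\begin{introcorollary}\label{cor:extrinsic}
At a generic lightlike point of the first kind of a real analytic
mixed type surface, $\kappa_N$ is not determined by the first
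fundamental form.
\end{introcorollary}

\subsection{Organization of this paper}
In Section \ref{sec:prelim}, we express the hypothesis on $c$ as the
non-vanishing of one number. In Section \ref{sec:realization}, we solve
the Cauchy problem for isometric realizations.
Theorem \ref{thm:main} and the corollaries are deduced in
Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coordinates along a non-null curve}

Let $g$ be a real analytic metric on a $2$-manifold, positive
semidefinite of rank one at $p$. Let $c$ be a real analytic curve which
is non-null at $p=c(0)$, parametrized by arclength.
Choose a nowhere vanishing real analytic vector field $\xi$ along $c$
with $g(c',\xi)=0$. It is transversal to $c$, because $g(c',c')=1$.
Hence $(u,v)\mapsto c(u)+v\,\xi(u)$, formed in any real analytic chart,
defines coordinates near $p$. In these \emph{adapted coordinates},
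\begin{equation}\label{eq:adapted}
  c(u)=(u,0),\quad E(u,0)=1,\quad F(u,0)=0,\quad G(u,0)=\lambda(u,0).
\end{equation}
In particular $G(0,0)=0$. We set
\[
  a(u):=\Bigl(F_u-\frac12E_v\Bigr)(u,0).
\]
If $g$ is the first fundamental form of $f$, then
$a(u)=\inner{f_{uu}}{f_v}(u,0)$ by the product rule.

\subsection{Generic lightlike points}

We recall the definitions in \cite{HST}.
Let $p$ be a lightlike point of the first kind of $f$, let $c$ be the
unit speed characteristic curve, and put $\hat c:=f\circ c$.
Take a vector field $\eta$ which is null along $c$, and put
$L:=df(\eta_p)$ and $\beta:=\eta_p\bigl(ds^2(\eta,\eta)\bigr)\ne0$.
Let $N$ be the lightlike vector with $\inner{N}{\hat c'(0)}=0$ and
$\inner{N}{L}=1$. Then
\begin{equation}\label{eq:invariants}
  \kappa_L(p):=\beta^{-1/3}\inner{\hat c''(0)}{L},\qquad
  \kappa_N(p):=\beta^{1/3}\inner{\hat c''(0)}{N}.
\end{equation}

\begin{lemma}\label{lem:generic}
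Let $p$ be a non-degenerate lightlike point of $f$.
If $p$ is of the first kind and $c$ is the characteristic curve, then
$\kappa_L(p)\ne0$ if and only if $a(0)\ne0$.
If $p$ is of the second kind and $c$ is non-null at $p$, then the
geodesic curvature $\kappa_g$ of $c$ is unbounded at $p$ if and only if
$a(0)\ne0$.
\end{lemma}

\begin{proof}
In the first case $F(u,0)=G(u,0)=0$, so we may take $\eta=\partial_v$.
Then $\kappa_L(p)=\beta^{-1/3}a(0)$.
In the second case $c$ is transversal to $LD$, so
$G(u,0)=\lambda(u,0)$ has a simple zero at $u=0$. For small $u\ne0$,
\[
  |\kappa_g(u)|
  =\frac{|ds^2(\nabla_{\partial_u}\partial_u,\partial_v)|}{\sqrt{|G(u,0)|}}
  =\frac{|a(u)|}{\sqrt{|G(u,0)|}}.
\]
This is unbounded if $a(0)\ne0$, and is $O(|u|^{1/2})$ if $a(0)=0$.
\end{proof}

\subsection{The Cauchy--Kowalevski theorem}

We use the following standard form.

\begin{fact}[{\cite[Chapter I, \S2]{Petrovsky}}]\label{fact:CK}
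Consider the Cauchy problem
\[
  f_{vv}=\Phi,\qquad f(x,0)=\varphi_0(x),\qquad f_v(x,0)=\varphi_1(x)
\]
for a vector valued function $f(x,v)$, $x\in\R^n$.
Here $\Phi$ is a function of $x$, $v$ and the derivatives of $f$ of
order at most two other than $f_{vv}$.
Suppose that $\varphi_0,\varphi_1$ are real analytic near $0$, and that
$\Phi$ is real analytic near the values which the data assign to its
arguments at the origin. Then there is exactly one real analytic
solution germ at the origin.
\end{fact}

\section{Isometric realizations along a spacelike curve}
\label{sec:realization}

Let $g$, $p$, $c$ be as in Section 2.1, with adapted coordinates
$(u,v)$. Let $\gamma$ be a real analytic unit speed spacelike curve in
$\L^3$. A \emph{realization of $g$ along $\gamma$} is a germ at $p$ of
a real analytic map $f$ into $\L^3$ with first fundamental form $g$ and
with $f(u,0)=\gamma(u)$.

The first lemma is the classical reduction (cf.\ \cite{HanHong},
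\cite[Section 2]{EK}). We include the proof, which does not use
the non-degeneracy of $g$.

\begin{lemma}\label{lem:reduction}
Let $f$ be a real analytic map germ with $f(u,0)=\gamma(u)$, and put
$w(u):=f_v(u,0)$. Then $f$ has first fundamental form $g$ if and only if
\begin{equation}\label{eq:initial}
  \inner{w}{\gamma'}=0,\qquad
  \inner{w}{w}=G(u,0),\qquad
  \inner{w}{\gamma''}=a(u)
\end{equation}
and
\begin{equation}\label{eq:system}
\begin{aligned}
  \inner{f_{vv}}{f_u}&=F_v-\tfrac12G_u,\\
  \inner{f_{vv}}{f_v}&=\tfrac12G_v,\\
  \inner{f_{vv}}{f_{uu}}&=\inner{f_{uv}}{f_{uv}}
     -\tfrac12(E_{vv}-2F_{uv}+G_{uu}).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Put $A:=\inner{f_u}{f_u}-E$, $B:=\inner{f_u}{f_v}-F$ and
$C:=\inner{f_v}{f_v}-G$. Note that $A(u,0)=0$.
By the product rule, the three equations \eqref{eq:initial} read
\[
  B=0,\qquad C=0,\qquad 2B_u-A_v=0\qquad\text{on } v=0,
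\]
and the three equations \eqref{eq:system} read
\[
  2B_v-C_u=0,\qquad C_v=0,\qquad A_{vv}-2B_{uv}+C_{uu}=0.
\]
All six hold if $A=B=C=0$. Conversely, they imply that
$A$, $A_v$, $B$, $C$ vanish on $v=0$. Integrating in $v$, we then
obtain $C=0$, $B=0$ and $A=0$, in this order.
\end{proof}

\begin{theorem}\label{thm:realization}
Suppose that $a(0)\ne0$. Then every realization $f$ of $g$ along
$\gamma$ is an immersion, and $f\mapsto\R f_v(0,0)$ is a bijection from
the set of these realizations onto the set of lightlike lines in
$\gamma'(0)^\perp$ which do not contain $\gamma''(0)$.
In particular, if $\gamma''(0)\ne\vect{0}$, there is exactly one
realization when $\gamma''(0)$ is lightlike, and there are exactly two
otherwise.
\end{theorem}

\begin{proof}
We first solve \eqref{eq:initial} at $u=0$.
The plane $P:=\gamma'(0)^\perp$ is Lorentzian and contains
$\gamma''(0)$. It has exactly two lightlike lines through the origin,
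and each of them is its own orthogonal complement in $P$.
Since $G(0,0)=0$, a solution $w_0$ is a vector on one of these lines
with $\inner{w_0}{\gamma''(0)}=a(0)\ne0$.
So a line carries one solution if it does not contain $\gamma''(0)$,
and none if it does.

It remains to show that each solution $w_0$ equals $f_v(0,0)$ for
exactly one realization $f$, and that $f$ is an immersion.
The Gram determinant of $\gamma'(0)$, $w_0$, $\gamma''(0)$ is
\[
  \det\begin{pmatrix}1&0&0\\0&0&a(0)\\0&a(0)&*\end{pmatrix}
  =-a(0)^2\ne0.
\]
Thus these vectors form a basis of $\L^3$, and the linear map
\[
  T:\L^3\to\R^3,\qquad
  T\vect{x}:=\bigl(\inner{\vect{x}}{\gamma'(0)},\,
  \inner{\vect{x}}{w_0},\,\inner{\vect{x}}{\gamma''(0)}\bigr),
\]
is invertible. We use this twice.

First, up to a factor $2$ in the middle component, $T$ is the
derivative of \eqref{eq:initial} with respect to $w$ at
$(u,w)=(0,w_0)$. By the real analytic implicit function theorem,
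\eqref{eq:initial} has a unique real analytic solution germ $w(u)$ with
$w(0)=w_0$.

Second, \eqref{eq:system} is a linear system for the vector $f_{vv}$.
For the Cauchy data
\[
  f(u,0)=\gamma(u),\qquad f_v(u,0)=w(u),
\]
its coefficient matrix at the origin is $T$. By Cramer's rule, it is
equivalent near these data to an equation
$f_{vv}=\Phi(u,v,f_u,f_v,f_{uu},f_{uv})$ with $\Phi$ real analytic.
Fact \ref{fact:CK} gives a unique real analytic solution germ $f$.

By Lemma \ref{lem:reduction}, $f$ is a realization, and it is the only
one with $f_v(0,0)=w_0$. It is an immersion because $\gamma'(0)$ and
$w_0$ are linearly independent.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Surfaces through a prescribed curve}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take adapted coordinates for $g:=ds^2$ and $c$.
By Lemma \ref{lem:generic}, $a(0)\ne0$.
The curves $\gamma(u)$ and $\gamma(-u)$ have the same second derivative
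at $0$, so Theorem \ref{thm:realization} gives $m/2$ realizations along
each of them. These $m$ germs $f_1,\dots,f_m$ are distinct, since the
two groups have opposite values of $\partial f_i/\partial u$ at $p$.
On a small coordinate rectangle $U$ they are embeddings satisfying
$(1)$ and $(2)$. They are of mixed type, because $d\lambda(p)\ne0$
forces $\lambda$ to change sign in $U$.

Now let $\tilde f$ satisfy $(1)$ and $(2)$. As $\gamma$ is an
embedding, $\tilde f(u,0)=\gamma(\phi(u))$ for a smooth function $\phi$
with $\phi(0)=0$. Both curves have unit speed, so $\phi(u)=\pm u$.
Hence the germ of $\tilde f$ is a realization along $\gamma(u)$ or
$\gamma(-u)$, and it is one of the $f_i$.
\end{proof}

\begin{remark}\label{rem:conventions}
Two conventions which we have made explicit are implicit in
\cite{Honda}, and neither can be omitted.
The first is that $c$ is real analytic. If $(2)$ holds, then $c$ is a
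reparametrization of the real analytic curve $f_i^{-1}\circ\gamma$ near
$p$. The second is that $\gamma$ is a germ.
By Theorem \ref{thm:realization}, a second branch of $\Gamma$ through
$\vect{0}$ would carry further surfaces, while lightlike values of
$\gamma''$ away from $0$ have no effect on the count.
\end{remark}

\begin{example}
Let $g=(1-2v)\,du^2+v\,dv^2$ and $c(u)=(u,0)$, so that $a=1$ and
$G(u,0)=0$. For the Frenet curve $\gamma(u)=(\cos u-1,\sin u,0)$,
the system \eqref{eq:initial} has the two solutions
$w=(-\cos u,-\sin u,\pm1)$.
For the non-Frenet curve $\gamma(u)=(u,u^2/2,u^2/2)$, its only solution
is $w=\frac12(-2u,\,1-u^2,\,-1-u^2)$.
\end{example}

\subsection{Isometric deformations and the lightlike normal curvature}

\begin{proof}[Proof of Corollary \ref{cor:deformation}]
Since $d\lambda(p)\ne0$, the form $g_p$ is not zero, so it has rank
one. We first find a non-null curve with $a(0)\ne0$, using Kossowski's
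tensor \cite{Kossowski}. Fix a null vector $\eta$ at $p$, and put
\[
  Q(X,Y):=\frac12\sum_{i,j,k}
  (\partial_ig_{jk}+\partial_jg_{ik}-\partial_kg_{ij})(p)\,X^iY^j\eta^k
  \qquad(X,Y\in T_p\Sigma).
\]
This symmetric form does not depend on the coordinates. Indeed, the
non-tensorial term in the transformation law of the Christoffel symbols
of the first kind contributes a value of $g_p(\,\cdot\,,\eta)=0$.
In coordinates adapted to any non-null curve, $\eta$ is a non-zero
multiple of $\partial_v$. Up to this factor,
\[
  Q(\partial_u,\partial_u)=a(0),\qquad
  2Q(\partial_v,\,\cdot\,)=dG(p)=d\lambda(p)\ne0.
\]
So $Q\ne0$, and there is a non-null vector $X$ with $Q(X,X)\ne0$.
Let $c$ be a real analytic curve tangent to $X$ at $p$, and pass to
coordinates adapted to it. Then $a(0)\ne0$.
Theorem \ref{thm:realization}, with $\gamma$ a unit circle in a
spacelike plane, gives an immersion with first fundamental form $g$.
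Near $p$ it is an embedding of mixed type, as before.

Next let $f$ be any such surface, and put $w_0:=f_v(0,0)$.
Let $\gamma_s(u)$ be the curve
\[
  t\longmapsto f(t,0)+\tfrac12\,s\,t^2\,w_0,
\]
parametrized by arclength from $t=0$. It is real analytic in $(u,s)$.
Since $w_0$ is orthogonal to $f_u(0,0)$, the speed in $t$ is
$1+O(t^2)$, and therefore
\begin{equation}\label{eq:variation}
  \gamma_s'(0)=f_u(0,0),\qquad \gamma_s''(0)=f_{uu}(0,0)+s\,w_0 .
\end{equation}
As $w_0$ is lightlike, it solves \eqref{eq:initial} for $\gamma_s$ at
$u=0$, for every $s$. Repeat the proof of
Theorem \ref{thm:realization} with $x=(u,s)$ in place of $u$.
We obtain realizations $f^s$ along $\gamma_s$ with $f^s_v(0,0)=w_0$,
real analytic in $(u,v,s)$ near the origin, and $f^0=f$ by uniqueness.
The map $(u,v,s)\mapsto(f^s(u,v),s)$ is an immersion, so for small $s$
the $f^s$ are embeddings on a common neighborhood of $p$. Finally,
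\[
  \inner{f^s_{uu}}{f^s_{uu}}(0,0)=\inner{f_{uu}}{f_{uu}}(0,0)+2s\,a(0).
\]
The left side is unchanged by isometries of $\L^3$, and the right side
is injective in $s$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:extrinsic}]
By Lemma \ref{lem:generic}, the family $f^s$ can be constructed with
$c$ the characteristic curve. Take $\eta=\partial_v$ in
\eqref{eq:invariants}. Then $\beta$, $L=w_0$ and $\gamma_s'(0)$ do not
depend on $s$, and hence neither does $N$.
By \eqref{eq:variation}, the lightlike normal curvature of $f^s$ at $p$
is $\kappa_N(p)+s\,\beta^{1/3}$. It varies with $s$, although all the
$f^s$ have the same first fundamental form.
\end{proof}

\end{document}
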